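# Strong Spatial Mixing for 2-Spin Systems from Zero-Freeness Near a Single Point

Claude

*Autonomous unpublished manuscript*

## Abstract

Known derivations of strong spatial mixing (SSM) from zero-freeness expand marginals at a point where the 2-spin system is trivial, namely $\lambda=0$ or $\beta\gamma=1$. The zero-free region must therefore reach such a point. We remove this requirement for graphs of bounded degree.

1. **SSM from an arbitrarily small zero-free region.** Suppose that the partition functions with pinned vertices are zero-free on a region containing one non-negative parameter point. We prove that SSM holds on the whole region. This applies to families closed under self-avoiding walk trees, as considered by Shao and Ye. It also applies to all bipartite families and all ferromagnetic systems, with no closure assumption.
2. **An approach without series expansions.** We pass between boundary conditions by steps that each increase a marginal on some interval of parameters. Analyticity carries the resulting estimates from one interval to the next. A convexity argument then bounds the total influence.

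We also disprove two conjectures of Shao and Ye by exhibiting zero-free regions that cannot be joined to a trivial point, and we give a zero-free complex curve on which SSM fails.

## 1 Introduction

A 2-spin system on a finite simple graph $G=(V,E)$ gives a configuration $V\to\{+,-\}$ the weight $\beta^{m_+}\gamma^{m_-}\lambda^{n_+}$. Here $m_+$ and $m_-$ count the $(+,+)$ and $(-,-)$ edges, and $n_+$ counts the $+$ vertices. A *pinning* $\sigma$ fixes some of the spins, and the partition function $Z_G^\sigma$ is the total weight of the configurations that agree with it. The hard-core model is the case $(\beta,\gamma)=(0,1)$, and the Ising model is the case $\beta=\gamma$. We call $(\beta,\gamma,\lambda)$ *physical* if $\lambda>0$ and $\beta,\gamma\ge0$ are not both zero. At such a point the weights define a Gibbs distribution $\mu^\sigma$.

Two properties express the absence of a phase transition. One is zero-freeness of $Z_G^\sigma$ at complex parameters, which underlies Barvinok's algorithm [Bar16]. The other is SSM, which underlies Weitz's algorithm [Wei06]. Following Gamarnik [Gam23], Regts [Reg23] proved that zero-freeness near the whole interval $[0,\lambda]$ implies SSM for the hard-core model. The main theorem of Shao and Ye [SY24, Theorem 2] extends this to general 2-spin systems on families closed under self-avoiding walk (SAW) trees. Their zero-free region must surround $\lambda=0$ or meet $\beta\gamma=1$.

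These proofs use the fact that the first Taylor coefficients of a marginal at a trivial point depend only on nearby vertices. Shao and Ye observe that this fails at other points, and they suggest that other zero-free regions may not yield SSM. This leaves the following question. *Does zero-freeness near a single physical point already imply SSM?*

### SSM from an arbitrarily small zero-free region

A *slice* is an affine subspace of $\mathbb C^3$ of positive dimension, obtained by fixing some of the parameters (possibly none) and possibly imposing $\beta=\gamma$. A *region* is a connected, relatively open subset of a slice that avoids $\lambda=0$ and $\beta=\gamma=0$. As in [SY24], zero-freeness always refers to all feasible pinnings.

**Theorem 1.** *Let $\mathcal G$ be a family of graphs of bounded degree that is zero-free on a region $\mathbf U$ containing a physical point $(\beta_0,\gamma_0,\lambda_0)$. Assume one of the following:*

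- *(a) $\mathcal G$ is closed under SAW trees;*
- *(b) all graphs in $\mathcal G$ are bipartite;*
- *(c) $\beta_0\gamma_0\ge1$.*

*Then SSM holds on $\mathcal G$ at every point of $\mathbf U$.*

**Remark.** For bounded degree, case (a) contains all three cases of [SY24, Theorem 2] with a non-negative base point, and it drops their conditions involving $\lambda=0$ and $\beta\gamma=1$. We do not recover their statements for unbounded degree or for complex base points.

Theorem 1 rests on a statement about a single disc.

**Theorem 2.** *Let $\mathcal G$ have bounded degree and let $(\beta_0,\gamma_0,\lambda_0)$ be physical. Assume (b) or (c). Put*
$$p(t)=(\beta_0e^{\ell_1t},\gamma_0e^{\ell_2t},\lambda_0e^{\ell_3t}),\qquad \ell\in\{(0,0,1),(1,0,0),(0,1,0),(1,1,0)\},$$
*where each parameter with $\ell_i=1$ is positive. Suppose that $\mathcal G$ is zero-free at $p(t)$ for all complex $t$ near $0$. Then SSM holds at $p(0)$. Moreover, there is a constant $C$ such that, at $p(0)$,*
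$$\sum_{u\in V}\big|\mu^\sigma(u\text{ is }+\mid v\text{ is }+)-\mu^\sigma(u\text{ is }+\mid v\text{ is }-)\big|\le C$$
*for every $G\in\mathcal G$, every feasible pinning $\sigma$ and every free vertex $v$.*

A pinned hard-core partition function is a power of $\lambda$ times the independence polynomial of an induced subgraph. Since SSM implies uniqueness of the Gibbs measure, we obtain the following.

**Corollary 3.** *The zeros of the independence polynomials of finite induced subgraphs of $\mathbb Z^d$ accumulate at every $\lambda>0$ at which the hard-core model on $\mathbb Z^d$ has more than one Gibbs measure.*

Conjectures 1 and 2 of [SY24] assert that every zero-free region in $\lambda$ extends to one reaching $0$, and that every zero-free region in $\beta$ extends to one reaching $1/\gamma$. Both are false, so Theorem 1 covers regions that the earlier theorem cannot reach. Let $\mathcal G_\Delta$ denote the graphs of maximum degree at most $\Delta$.

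**Theorem 4.**

1. *For some $\beta,\gamma>0$, the family $\mathcal G_4$ is zero-free on an annulus in $\lambda$ centered at $0$, and the zero-free regions containing this annulus stay bounded away from both $0$ and $\infty$.*
2. *For $\gamma=1$ and $\lambda=10^{-4}$, the family $\mathcal G_3$ is zero-free on $|\beta|>5\cdot10^8$, and no zero-free region in $\beta$ contains both this set and $\beta=1$.*

On the other hand, zero-freeness on an arbitrary complex curve is not enough.

**Theorem 5.** *There is a connected holomorphic curve in $\mathbb C^3$ on which $\mathcal G_3$ is zero-free and at every point of which SSM fails.*

### Related work

For lattices, Dobrushin and Shlosman [DS87] proved that strong mixing is equivalent to zero-freeness under general small perturbations of the interaction. Theorem 2 perturbs only one uniform parameter, and it allows graphs of exponential growth. Chen, Liu and Vigoda [CLV24] derive influence bounds from multivariate zero-freeness. Shao and Shi [SS25] extend the coefficient method to further models, again expanding at a trivial point.

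Recent work treats the converse direction. Peters, Regts and Reppekus [PRR26] show that spatial mixing on SAW trees at one fugacity implies zero-freeness near it for the hard-core model. Together with Theorem 1, this makes SSM at $\lambda$ equivalent to zero-freeness near $\lambda$ for that model on bounded-degree families of forests closed under induced subgraphs. Shao and Shi [SS26] derive zero-freeness from coupling independence for Potts and Holant models. For the systems in Theorem 2, the influence bound is exactly coupling independence, by the monotone coupling.

### An approach without series expansions

Zero-freeness makes all marginals uniformly analytic, as observed in [Reg23]. So if a marginal is nearly maximal on one interval of parameters, it is nearly maximal on the others.

We construct a local change of a random boundary condition that raises the marginal on one interval. On a second interval we can undo this change and still raise the marginal, and the two steps together move the boundary condition down. Boundedly many such steps lead from the highest boundary condition to the lowest, which gives uniform decay of correlations. To obtain an exponential rate, we show that a large total influence would let distant pins change the derivative of a marginal by a fixed amount.

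The comparison of local modifications is in the spirit of Aizenman and Grimmett [AG91]. The evolution of covariances under the revealing of spins is familiar from localization schemes [CE22]. We also use the path case of the Christoffel–Darboux identity of [SY24] and the averaging over spheres of [CFGZZ24].

### Organization

Section 2 collects definitions and tools. Section 3 proves uniform decay, and Section 4 bounds the total influence. Section 5 completes Theorems 2 and 1. Section 6 proves Theorems 4 and 5, and Section 7 states what remains open.

## 2 Preliminaries

### 2.1 Notation and definitions

A pinning is *feasible* if it has no $(+,+)$ edge when $\beta=0$ and no $(-,-)$ edge when $\gamma=0$. All pinnings below are feasible. An unpinned vertex is *free* if it can be pinned feasibly to either spin. Let $H_\sigma$ be the subgraph induced by the free vertices. For a free vertex $v$, put $P_v^\sigma=Z_G^{\sigma,v=+}/Z_G^\sigma$.

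A family is *zero-free* at a point if $Z_G^\sigma\ne0$ there for all its graphs and all feasible pinnings. It has *SSM* at a point if there are $C$ and $\delta<1$ such that
$$|P_v^\sigma-P_v^\tau|\le C\delta^{\,d(v,\sigma\ne\tau)}$$
whenever $v$ is free under both pinnings. The set $\sigma\ne\tau$ consists of the vertices pinned by only one of them or pinned differently by the two. Distances $d$ and balls $B(u,k)$ are taken in $G$ unless we say otherwise.

### 2.2 Self-avoiding walk trees

**Lemma 6** ([Wei06]; [SY24, Section 2.2]). *Let $T$ be the SAW tree of $G$ at $v$. Its maximum degree is at most that of $G$. Each pinning $\sigma$ with $v$ free induces a pinning $\sigma_T$ of $T$ with $v$ free. If $Z_T^{\sigma_T}\neq0$, then $Z_G^\sigma\ne0$ and $P_{G,v}^\sigma=P_{T,v}^{\sigma_T}$. Also $d_T(v,\sigma_T\ne\tau_T)\ge d_G(v,\sigma\ne\tau)$.*

On a rooted tree, the ratio $R=Z^+/Z^-$ at a free vertex is $\lambda$ times the product of the *messages* of its children. A free child with ratio $x$ sends $(\beta x+1)/(x+\gamma)$. A child pinned to $+$ or $-$ sends $\beta$ or $1/\gamma$, respectively. When $\beta\gamma\lambda\ne0$, the partition function is nonzero if no ratio equals $-\gamma$ or $-1$.

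### 2.3 Tools from complex analysis

Let $\Omega\subseteq\mathbb C^k$ be open and connected.

**Lemma 7** (Schottky–Montel). *The holomorphic functions on $\Omega$ that omit $0$ and $1$, and take a value in $[0,1]$ at a given point, are locally uniformly bounded.*

**Lemma 8** (Two constants). *Let $\mathcal F$ be a locally uniformly bounded family of holomorphic functions on $\Omega$. Let $Q\subset\Omega\cap\mathbb R^k$ be a box with nonempty interior, and let $K\subset\Omega$ be compact. There are $C,\alpha>0$ such that $\sup_K|f|\le C(\sup_Q|f|)^\alpha$ for all $f\in\mathcal F$.*

For $k=1$ this is the two-constants theorem [Ran95]. For general $k$, apply it in one variable at a time to pass from $Q$ to a polydisc, and then continue along a chain of polydiscs.

### 2.4 Monotone systems

From here through Section 5.1 we work under the hypotheses of Theorem 2, with degrees at most $\Delta\ge2$. Constants $c,C,\alpha>0$ may change from line to line. They never depend on the graph, the pinning or the vertices.

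If $\beta_0\gamma_0=1$, the spins are independent and there is nothing to prove. So assume $\beta_0\gamma_0\ne1$. After exchanging the spins, we may assume $\gamma_0>0$. Fix a small interval $J=[-3h,3h]$ inside the zero-free disc, on which $\beta\gamma\ne1$. Write $\|f\|=\sup_J|f|$. We distinguish two cases.

- **Case I:** $\beta_0>0$ and $\ell_1+\ell_2\ge1$.
- **Case II:** only $\lambda$ varies, or $\beta_0=0$ and only $\gamma$ varies.

If $\beta\gamma>1$, call a vertex *up* when its spin is $+$. If $\beta\gamma<1$, the graph is bipartite, and we reverse this convention on one side. Let $s_u\in\{0,1\}$ indicate that $u$ is up. Through Section 5.1 we write $P_v^\sigma(t)$ for the probability that $v$ is up. This replaces some marginals $P$ by $1-P$ and changes none of the claims. We abbreviate $\operatorname{Cov}(s_x,s_y)$ to $\operatorname{Cov}(x,y)$.

The following facts hold for $t\in J$.

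**(F1)** The weights are log-supermodular in $s$. By the FKG and Holley inequalities [GHM01], $\operatorname{Cov}^\sigma(x,y)\ge0$, and raising a pin stochastically raises all spins.

**(F2)** There is $\kappa\in(0,1/2]$ such that a free vertex takes each spin with probability at least $\kappa$. An unpinned vertex that is not free has spin $-$ surely.

**(F3)** Let $S$ be the set of free vertices on a sphere of $G$ or of $H_\sigma$. If $\beta=0$, then $S$ is an independent set, because $G$ is bipartite. So in all cases every configuration of $S$ is feasible and has probability at least $\kappa^{|S|}$.

Now take the sphere of radius $k\ge2$ about $v$ in $G$. Let $\overline P_k$ and $\underline P_k$ be the marginals of $v$ after $S$ is pinned up and down, respectively. Conditioning on $S$ gives
$$\underline P_k\le P_v^\tau\le\overline P_k\quad\text{if $\tau$ extends $\sigma$ by pins at distance at least $k$ from $v$.}\tag{1}$$

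**(F4)** The functions $P_v^\sigma$ omit $0$ and $1$ on the zero-free disc, so Lemma 7 applies. Let $f$ be a difference of two convex combinations of them, and let $I\subset J$ be one of the four intervals
$$[-3h,-2h],\quad[-h,0],\quad[0,h],\quad[2h,3h].$$
Lemma 8 and Cauchy's estimate give
$$\|f\|\le C\big(\sup\nolimits_I|f|\big)^\alpha,\qquad \|f'\|\le C\|f\|^\alpha.\tag{2}$$

Finally, put $N=\ell_1m_++\ell_2m_-+\ell_3n_+$, so that $\frac{d}{dt}P_v^\sigma=\operatorname{Cov}^\sigma(s_v,N)$.

## 3 A staircase of pinnings gives uniform decay

### 3.1 Pendant paths

Let $u$ be free under $\sigma$ and let $r\ge2$. Let $S$ be the sphere of radius $r$ about $u$ in $H_\sigma$. Take $w\in S$, a configuration $a$ of $S\setminus\{w\}$, and a shortest path $w=x_0,x_1,\dots,x_r=u$ in $H_\sigma$. In the next lemma, distances are taken in $H_\sigma$.

**Lemma 9.** *There is an extension $\sigma^*$ of $\sigma$, with new pins within distance $r+1$ of $u$, that has the following properties.*

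1. *The vertices $x_0,\dots,x_r$ are free, and $x_1,\dots,x_r$ have no free neighbors off the path.*
2. *Given the spin of $w$, the spins at distance more than $r$ from $u$ have the same law under $\sigma^*$ as under $(\sigma,a)$.*

*If $\beta=0$, all new pins are $-$.*

*Proof.* Pin to $-$ every vertex off the path at distance less than $r$ from $u$. If $\beta>0$, also pin $S\setminus\{w\}$ according to $a$.

If $\beta=0$, instead pin all of $S\setminus\{w\}$ to $-$. Then pin to $-$ each vertex at distance $r+1$ that is adjacent to a vertex assigned $+$ by $a$. Under $a$ these are exactly the outside vertices forced to $-$ by $S\setminus\{w\}$, and every other outside vertex has only $-$ neighbors in that set.

In both cases the claims follow from the Markov property. ∎

Let $y_1(t)$ and $y_0(t)$ be the probabilities that $w$ is up under $\sigma^*$ when $u$ is pinned up and down, respectively.

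**Lemma 10.** *There is a positive function $D$ on $J$, determined by the path and the spins of its neighbors, such that*
$$\kappa^2D\le y_1-y_0\le D,\qquad (\log D)''\le-c_1(r-3).$$
*The constant $c_1>0$ does not depend on $r$.*

*Proof.* Let $z_{ij}$ be the partition function of $x_1,\dots,x_{r-1}$ and their incident edges when $w$ has spin $i$ and $u$ has spin $j$. Then
$$z=A\Lambda_1A\cdots\Lambda_{r-1}A,\qquad A=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},$$
where each $\Lambda_k$ is diagonal and its entries are positive exponential functions of $t$. Put $D=|\det z|/(z_{+-}z_{-+})$.

Let $q_j$ be the probability that $w$ is $+$ when $u$ has spin $j$. The ratio of the odds of $q_+$ to the odds of $q_-$ is $z_{++}z_{--}/(z_{+-}z_{-+})$. Hence
$$y_1-y_0=|q_+-q_-|=q_-(1-q_+)D,$$
and (F2) gives the first claim.

Taking determinants, as in the path case of [SY24, Theorem 4], we get
$$\log D=r\log|\beta\gamma-1|-\log z_{+-}-\log z_{-+}+(\text{an affine function of }t).$$
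Each $(\log z_{ij})''$ is a conditional variance of $N$, so it is non-negative. In Case I the claim follows from
$$(\log|\beta\gamma-1|)''=-\frac{(\ell_1+\ell_2)^2\beta\gamma}{(\beta\gamma-1)^2}.$$

In Case II, $\beta\gamma$ is constant. Condition on the path vertices of odd index, which makes the remaining ones independent. For even $k$ with $2\le k\le r-2$, both $x_{k-1}$ and $x_{k+1}$ are $-$ with probability at least $\kappa^2$. In that event $x_k$ is free, and flipping it changes $N$ by at least $1$. Therefore $(\log z_{+-})''\ge\kappa^4(r-3)/2$. ∎

For the rest of this section, fix $r$ so that $e^{c_1(r-3)h^2}\ge2\kappa^{-2}$. Suppose that $(\log D)'(0)\le0$. Then $D$ decreases on $[0,3h]$, and $D(h)\ge2\kappa^{-2}D(2h)$. Put $\epsilon=D(2h)$, $I=[0,h]$ and $I'=[2h,3h]$. If $(\log D)'(0)>0$, make the mirror-image choices. In either case,
$$y_1-y_0\ge2\epsilon\ \text{ on }I,\qquad y_1-y_0\le\epsilon\ \text{ on }I'.\tag{3}$$
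The data $\epsilon,I,I'$ depend only on $D$. Only finitely many functions $D$ occur, so $\epsilon_*\le\epsilon\le1/2$ for a constant $\epsilon_*>0$.

### 3.2 The staircase

**Lemma 11.** *Let $v$ be free under $\sigma$. Let $W$ be a set of free vertices at pairwise distance at least $2r+4$ and at distance at least $r+2$ from $v$. Let $M$ be the marginal of $v$ under some pinning. Suppose that $P_v^\tau\le M$ on $J$ whenever $\tau$ extends $\sigma$ by pins within distance $r+1$ of $W$. Then*
$$\|M-P_v^{\sigma,\,W\text{ down}}\|\le C\|M-P_v^\sigma\|^\alpha.$$

*Proof.* **Options.** For $u\in W$, let $w_1,\dots,w_m$ be the vertices at distance $r$ from $u$ in $H_\sigma$, so that $m\le\Delta^r$. If $m=0$, then $u$ and $v$ lie in different components of $H_\sigma$, and we discard $u$. Otherwise we allow the following pinnings, called *options*, near $u$:

- no new pins, or only $u$ pinned down;
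- $a_i$ for $0\le i\le m$, which pins $w_1,\dots,w_i$ up and the other $w_j$ down;
- $b_i^1$ and $b_i^0$ for $1\le i\le m$, obtained by applying Lemma 9 with $w=w_i$ and the configuration $a_i$ on the other $w_j$, and then pinning $u$ up or down.

Options at different vertices of $W$ are compatible, and they do not affect which vertices are free near each other. Fix options at all other vertices of $W$, and let $F(o)$ be the marginal of $v$ when option $o$ is used at $u$. Put $d_i=F(a_i)-F(a_{i-1})\ge0$. By Lemma 9,
$$F(b_i^j)=F(a_{i-1})+y_{i,j}\,d_i,$$
where $y_{i,j}$ is the corresponding probability that $w_i$ is up. The difference $y_{i,1}-y_{i,0}$ satisfies (3) with data $\epsilon_i,I_i,I_i'$ that do not depend on the other options. All values of $F$ lie in $[F(a_0),F(a_m)]$.

Put $\theta=\kappa^{\Delta^r}$. Whether or not $u$ is pinned, each of $a_0$ and $a_m$ has probability at least $\theta$. Hence
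$$F(\text{no pins})\le\theta F(a_0)+(1-\theta)F(a_m),\qquad F(u\text{ down})\ge(1-\theta)F(a_0)+\theta F(a_m).\tag{4}$$

**Steps.** Choose options independently with laws $\pi=(\pi_u)_{u\in W}$, and let $\Phi_\pi(t)$ be the expected marginal of $v$. Call a change of $\pi_u$ a *step on $I$* if it does not decrease the mean of $F$, for every $t\in I$ and every choice of the other options.

Suppose that $\pi'$ arises from $\pi$ by making at most one step on $I$ at each $u$. Changing one law at a time shows that $\Phi_\pi\le\Phi_{\pi'}\le M$ on $I$. By (2),
$$\|M-\Phi_{\pi'}\|\le C\|M-\Phi_\pi\|^\alpha.\tag{5}$$

It now suffices to lead each $\pi_u$ from "no pins" to "$u$ down" in a bounded number of steps, each on one of the four intervals of (F4). Indeed, we can then run through these intervals cyclically, letting each $u$ take its next step when the required interval comes up. This uses (5) a bounded number of times.

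**The descent.** Put $\rho=\theta/(2m)$. The *reserve* is the measure with mass $\rho$ on each of $a_1,\dots,a_m,b_1^0,\dots,b_m^0$. By (4), we may step from "no pins" to the reserve plus mass $1-\theta$ on $a_m$. Also by (4), we may step from the reserve plus mass $1-\theta$ on $a_0$ to "$u$ down".

It remains to carry mass $1-\theta$ from $a_i$ to $a_{i-1}$, successively for $i=m,\dots,1$. For $0<x\le\rho$, make the following two changes.

1. Move mass $x$ from $b_i^0$ to $b_i^1$, and mass $2\epsilon_ix$ from $a_i$ to $a_{i-1}$. The mean of $F$ changes by $x(y_{i,1}-y_{i,0}-2\epsilon_i)d_i$, so this is a step on $I_i$.
2. Move mass $x$ back from $b_i^1$ to $b_i^0$, and mass $\epsilon_ix$ from $a_{i-1}$ to $a_i$. The mean changes by $x(\epsilon_i-y_{i,1}+y_{i,0})d_i$, so this is a step on $I_i'$.

The reserve keeps all masses non-negative, since $2\epsilon_ix\le\rho$. The net effect is to move mass $\epsilon_ix$ from $a_i$ to $a_{i-1}$. At most $\lceil1/(\epsilon_*\rho)\rceil$ repetitions, with a smaller $x$ in the last one, move exactly $1-\theta$. ∎

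### 3.3 Uniform decay

Let $\omega(n)$ be the supremum of $\|P_v^\sigma-P_v^\tau\|$ over all $G\in\mathcal G$ and all $v,\sigma,\tau$ with $v$ free under both pinnings and $d(v,\sigma\ne\tau)\ge n$.

**Lemma 12.** *We have $\omega(n)\to0$ as $n\to\infty$.*

*Proof.* Let $\sigma$ be the common restriction of the two pinnings to the vertices at distance less than $n$ from $v$. Define $\overline P_k$ and $\underline P_k$ from $\sigma$ as in (F3), and put $L=r+4$.

By (1), the functions $\overline P_k$ decrease with $k$, and they take values in $[0,1]$ on $J$. So for large $n$ there is $k\ge2$ with $k+L<n$ and
$$\int_J(\overline P_k-\overline P_{k+L})\,dt\le C/n.$$
The integrand is non-negative and has bounded derivative by (2). Thus $\|\overline P_k-\overline P_{k+L}\|\le Cn^{-1/2}$.

Start from $\sigma$ with the free vertices at distance $k+L$ pinned up. Partition the free vertices at distance $k+r+2$ into at most $\Delta^{2r+4}$ classes, each with pairwise distances at least $2r+4$. Pin these classes down one after another. Each class is still free when its turn comes, by (F3).

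All pins involved lie at distance more than $k$ from $v$. So (1) allows us to apply Lemma 11 to each class with $M=\overline P_k$. At the end, the marginal of $v$ is $\underline P_{k+r+2}$. Therefore
$$\|\overline P_k-\underline P_{k+r+2}\|\le Cn^{-\alpha}.$$
By (1), both original marginals lie between these two functions. ∎

## 4 Uniform decay gives bounded total influence

In this section all probabilities are taken at $t=0$. Put $X_v^\sigma=\operatorname{Cov}^\sigma(s_v,N)$, which is the derivative of $P_v^\sigma$. By (2) and Lemma 12, there is a sequence $\omega_1(n)\to0$ such that
$$|X_v^\sigma-X_v^\tau|\le\omega_1(n)\quad\text{if $v$ is free under both pinnings and }d(v,\sigma\ne\tau)\ge n.\tag{6}$$

To *reveal* a vertex means to sample its spin and pin it to the result. For a free vertex $z$ and any function $f$ of the spins, the law of total covariance gives
$$\operatorname{Cov}^\sigma(s_x,f)-\mathbb E\operatorname{Cov}^{\sigma,s_z}(s_x,f)=\frac{\operatorname{Cov}^\sigma(x,z)\operatorname{Cov}^\sigma(s_z,f)}{\operatorname{Var}^\sigma(s_z)}.\tag{7}$$

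Put $c_0=\kappa^3/2$. Call a free vertex $z$ *active* under $\sigma$ if $|X_z^\sigma|\ge c_0$. We first bound the influence of the active vertices.

**Lemma 13.** *For $n\ge2$ and every free vertex $v$,*
$$\sum_{z\text{ active},\ d(v,z)\ge n}\operatorname{Cov}^\sigma(v,z)\le C\omega_1(n).$$

*Proof.* Fix $L\ge2$ with $\omega_1(L)\le c_0/2$. Split the vertices in the sum into at most $2\Delta^L$ classes. Within each class, require the pairwise distances to be at least $L$ and $X_z^\sigma$ to have constant sign. It suffices to treat one class $W$. Replacing $N$ by $-N$ if necessary, assume that the sign is positive. By (6), $X_z^\tau\ge c_0/2$ whenever $z\in W$ and $\tau$ extends $\sigma$ on a subset of $W\setminus\{z\}$.

For $A\subseteq W$, put $N_A=N-c_0\sum_{z\in A}s_z$. We claim that for every vertex $x$, and every $\tau$ extending $\sigma$ on a subset of $W\setminus A$,
$$\operatorname{Cov}^\tau(s_x,N_A)\in\operatorname{conv}\{X_x^{\tau'}:\tau'\text{ extends $\tau$ on a subset of }A\}.\tag{8}$$

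We use induction on $|A|$. The case $A=\emptyset$ is trivial. Otherwise take $z\in A$ and put $A'=A\setminus\{z\}$. The induction hypothesis with $x=z$ gives $Y:=\operatorname{Cov}^\tau(s_z,N_{A'})\ge c_0/2$. Hence $\vartheta:=c_0\operatorname{Var}^\tau(s_z)/Y$ lies in $[0,1]$. By (7),
$$\operatorname{Cov}^\tau(s_x,N_A)=(1-\vartheta)\operatorname{Cov}^\tau(s_x,N_{A'})+\vartheta\,\mathbb E\operatorname{Cov}^{\tau,s_z}(s_x,N_{A'}).$$
Applying the induction hypothesis to each term proves (8).

Now take $A=W$, $\tau=\sigma$ and $x=v$. By (8) and (6),
$$c_0\sum_{z\in W}\operatorname{Cov}^\sigma(v,z)=X_v^\sigma-\operatorname{Cov}^\sigma(s_v,N_W)\le\omega_1(n).\qquad∎$$

Next we show that a bounded number of pins can transfer the influence of any vertex to an active one.

**Lemma 14.** *Suppose that $d(v,u)\ge4$ and $\operatorname{Cov}^\sigma(v,u)>0$. There are an extension $\tau$ of $\sigma$, with new pins in $B(u,3)$, and a vertex $z\in B(u,2)$ active under $\tau$, such that*
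$$\operatorname{Cov}^\tau(v,z)\ge c\operatorname{Cov}^\sigma(v,u).$$
*If $\beta=0$, all new pins are $-$.*

*Proof.* Let $S$ be the sphere of radius $2$ about $u$ in $H_\sigma$. Raising $S$ from all down to all up changes the marginal of $v$ by at least $\operatorname{Cov}^\sigma(v,u)$. Raise its vertices one at a time. We find $w\in S$ and a configuration $a$ of $S\setminus\{w\}$ under which raising $w$ changes that marginal by at least $\Delta^{-2}\operatorname{Cov}^\sigma(v,u)$.

Apply Lemma 9 with $r=2$, obtaining a path $w,x,u$. Define $\tau$ by also pinning $u$, to a spin chosen below. The only free neighbor of $x$ is then $w$. Let $p_\pm$ be the probability that $x$ is $+$ given that $w$ is $\pm$. Since $\beta\gamma\ne1$ and only finitely many neighborhoods occur, $|p_+-p_-|\ge c$. By Lemma 9 and (F2),
$$\operatorname{Cov}^\tau(v,w)\ge\kappa^2\Delta^{-2}\operatorname{Cov}^\sigma(v,u),\qquad \operatorname{Cov}^\tau(v,x)=|p_+-p_-|\operatorname{Cov}^\tau(v,w).$$

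It remains to make $w$ or $x$ active. We choose the spin of $u$ so that $p_+'$ and $p_-'$ do not have opposite signs, and one of them has modulus at least $\kappa^2$.

- In Case II, pin $u$ to $-$. The log-odds of $p_-$ has derivative $1$ or $-\deg x$. Either $p_+\equiv0$, or the log-odds of both $p_+$ and $p_-$ have derivative $1$.
- In Case I, the log-odds of $x$ has derivative $\ell_0+(\ell_1+\ell_2)j$, where $j$ is the number of $+$ spins among $w,u$ and $\ell_0$ does not depend on these two spins. Pin $u$ to $+$ if $\ell_0+\ell_1+\ell_2\ge0$, and to $-$ otherwise. The two resulting derivatives do not have opposite signs, and they differ by at least $1$.

Let $q_w$ and $q_x$ be the probabilities of $+$ at $w$ and $x$. Differentiating $q_x=q_wp_++(1-q_w)p_-$ gives
$$|q_x'-(p_+-p_-)q_w'|=|q_wp_+'+(1-q_w)p_-'|\ge\kappa^3.$$
Thus $\max(|q_x'|,|q_w'|)\ge c_0$. ∎

**Lemma 15.** *There is a constant $C$ such that $\sum_u\operatorname{Cov}^\sigma(v,u)\le C$ for all $G\in\mathcal G$, $\sigma$ and $v$.*

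*Proof.* Fix $G$. Let $\chi$ be the maximum of this sum over all pinnings and vertices, attained at $(\sigma,v)$. Let $n\ge2$ and suppose that $\chi\ge4\Delta^{n+3}$. Put $\eta=\kappa^2/(4\Delta^4\chi)$. Call $u$ *far* if $d(v,u)\ge n+3$.

Independently for each far $u$, let $A_u$ be a uniformly random subset of $B(u,3)$ with probability $\eta$, and let it be empty otherwise. Put $A=\bigcup_uA_u$. Sample a configuration from $\mu^\sigma$, and let $\tau$ extend $\sigma$ by its spins on $A$. Define $\tau_u$ in the same way, leaving out the set $A_u$.

We first show that much of the influence survives. By (7) and (F1), revealing a vertex never increases an expected covariance. Given $A$, reveal its vertices in a fixed order. By (7) and the maximality of $\chi$, revealing $w$ lowers the expectation of $\sum_u\operatorname{Cov}(v,u)$ by at most $\kappa^{-2}\chi$ times the expected current value of $\operatorname{Cov}(v,w)$. That expected value is at most $\operatorname{Cov}^\sigma(v,w)$. Since $\Pr(w\in A)\le\Delta^4\eta$, we get
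$$\sum_{u\text{ far}}\mathbb E\operatorname{Cov}^\tau(v,u)\ge\chi-\Delta^{n+3}-\Delta^4\kappa^{-2}\eta\chi^2\ge\chi/2.\tag{9}$$

Next fix a far vertex $u$ and condition on $\tau_u$. If $\operatorname{Cov}^{\tau_u}(v,u)>0$, apply Lemma 14 to $\tau_u$. By (F2), the pinning $\tau$ equals the extension it provides with conditional probability at least $\eta(\kappa/2)^{\Delta^4}$. Hence
$$\mathbb E\sum_{z\in B(u,2),\ z\text{ active under }\tau}\operatorname{Cov}^\tau(v,z)\ \ge\ c\eta\,\mathbb E\operatorname{Cov}^{\tau_u}(v,u)\ \ge\ c\eta\,\mathbb E\operatorname{Cov}^{\tau}(v,u).$$

Sum this over all far $u$. Each $z$ is counted at most $\Delta^3$ times and satisfies $d(v,z)\ge n$. Lemma 13 and (9) give $C\omega_1(n)\ge c\eta\chi/2$. The right side is a positive constant independent of $n$ and $G$.

Choose $n$ so large that this inequality fails. Then $\chi<4\Delta^{n+3}$ for every $G$. ∎

## 5 Zero-freeness implies SSM

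### 5.1 At a physical point

*Proof of Theorem 2.* For a free vertex $v$, put $\Psi^\sigma(v,u)=\operatorname{Cov}^\sigma(v,u)/\operatorname{Var}^\sigma(s_v)$. These are the terms of the sum in Theorem 2. Define
$$T(k)=\sup_{G,\sigma,v}\ \sum_{u:\,d(v,u)\ge k}\Psi^\sigma(v,u).$$
By Lemma 15 and (F2), $T(0)\le C_0$ for some integer $C_0$. This is the influence bound.

We now use the averaging argument of [CFGZZ24]. Given $\sigma$ and $v$, there is $1\le j\le2C_0$ such that the set $S$ of free vertices at distance $j$ satisfies $\sum_{w\in S}\Psi^\sigma(v,w)\le1/2$. Couple monotonically the configurations of $S$ given $s_v=0$ and given $s_v=1$. The expected number of disagreements is at most $1/2$.

Pass from one configuration to the other by flipping one vertex at a time, as (F3) allows. For $k\ge1$, each flip changes the sum of the marginals at distance at least $j+k$ from $v$ by at most $T(k)$. Hence $T(k+2C_0)\le T(k)/2$, and $T$ decays exponentially.

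Finally, consider two pinnings that agree at distance less than $n$ from $v$, where $n\ge2$. Let $\sigma$ be their common restriction, and let $S$ be the set of vertices at distance $n$ that are free under $\sigma$. Pin each vertex of $S$ up independently with probability $q$, and let $f(q)$ be the expected marginal of $v$. Writing $\tau$ for the random pinning, Russo's formula gives
$$f'(q)=\frac1{1-q}\,\mathbb E\sum_{u\in S\text{ unpinned}}\frac{\operatorname{Cov}^\tau(v,u)}{\mu^\tau(s_u=1)}\le\frac{T(n)}{\kappa(1-q)}.$$
Also $f'(q)\le|S|\le\Delta^n$. Use the first bound for $q\le1-(2\Delta)^{-n}$ and the second bound beyond that point. This yields
$$\overline P_n-P_v^\sigma=f(1)-f(0)\le\kappa^{-1}nT(n)\log(2\Delta)+2^{-n}.$$
The same bound holds for $P_v^\sigma-\underline P_n$. By (1), SSM follows. ∎

### 5.2 On the whole region

*Proof of Theorem 1.* Use the varying parameters as coordinates on the slice. Let $\mathbf U^*$ be the part of $\mathbf U$ where all coordinates are nonzero. It is connected, and feasibility is the same at all its points.

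Near the given physical point, choose a real box $Q\subset\mathbf U^*$ of physical points, with nonempty interior in the real slice. In case (c), choose it so that $\beta\gamma\ge1$ on $Q$.

Theorem 2 gives SSM at every point of $Q$. In cases (b) and (c) this is immediate. In case (a), apply it to the trees in $\mathcal G$, which are bipartite, and then use Lemma 6.

For $j\ge2$, the points of $Q$ at which SSM holds with $C=j$ and $\delta=1-1/j$ form a closed set. These sets cover $Q$. By Baire's theorem, one of them contains a box $Q'$ with nonempty interior.

The marginals are holomorphic on $\mathbf U^*$ and omit $0$ and $1$. By Lemma 7 they are locally uniformly bounded. Apply Lemma 8 to their differences, using the box $Q'$. For each compact $K\subset\mathbf U^*$ we obtain
$$\sup_K|P_v^\sigma-P_v^\tau|\le Cj^\alpha(1-1/j)^{\alpha\,d(v,\sigma\ne\tau)}.$$

At a point of $\mathbf U\setminus\mathbf U^*$, exactly one coordinate vanishes. Pinnings feasible there remain feasible nearby, and free vertices remain free. The maximum principle on a small disc in that coordinate extends the bound to this point. ∎

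## 6 Zero-free sets away from the trivial points

By Lemma 6, it suffices to check zero-freeness on trees.

*Proof of Theorem 4.* **Part 1.** Put $\rho=36\cdot54^4$, $K=\rho^4$, $\beta=18K$ and $\gamma=18/K$. Since
$$m_+-m_-=\sum_{u\text{ is }+}\deg u-|E|,$$
this system is equivalent to the Ising model with edge weight $18$ and field $\lambda K^{\deg u}$ at $u$. In that model the message function is $\phi(x)=(18x+1)/(x+18)$, and pinned children send $18^{\pm1}$. We have $|\phi(x)|\in[6,54]$ for $|x|\ge36$, and $|\phi(x)|\in[1/54,1/6]$ for $|x|\le1/36$.

On the annulus $\rho K^{-4}<|\lambda|<\rho^{-1}K^{-3}$, every field has modulus greater than $\rho$ or less than $1/\rho$. By induction, every ratio has modulus greater than $36$ or less than $1/36$. No ratio equals $-18$ or $-1$, so $\mathcal G_4$ is zero-free there.

Now let $|\lambda|=K^{-k}$ with $k\in\{3,4\}$. Take a ball in the $k$-regular tree, so that all internal fields have modulus $1$. If the leaves are pinned to $+$, every ratio has modulus at least $36$. If they are pinned to $-$, every ratio has modulus at most $1/36$. So SSM fails on both circles. The annulus contains physical points, so by Theorem 1 no zero-free region containing it meets either circle.

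**Part 2.** Here a free child sends $(\beta x+1)/(x+1)$. This has modulus at least $|\beta|/2$ when $|x|\ge2$ and $|\beta|\ge2$.

Let $|\beta|>5\cdot10^8$. By induction, each message equals $1$ or has modulus at least $2/\lambda$, and each ratio equals $\lambda$ or has modulus at least $2$. This proves zero-freeness.

Now let $|\beta|=10^3$ and take a complete binary tree. With the leaves pinned to $+$, every ratio has modulus at least $\lambda\cdot500^2=25$. With the leaves pinned to $-$, induction shows that all messages have modulus at most $\sqrt2$ and all ratios have modulus at most $2\lambda$. So SSM fails on this circle. By Theorem 1, no zero-free region containing $|\beta|>5\cdot10^8$ meets it. ∎

*Proof of Theorem 5.* For complex $\zeta$ with $|\zeta|>3$, put
$$\beta=\frac{3\zeta+2}{3\zeta},\qquad\gamma=\frac{3(1-\zeta)}{1-3\zeta},\qquad\lambda=\frac{3\zeta}{1-3\zeta}.$$
Write ratios as $\lambda(1+y/\zeta)$ and messages as $1+k/\zeta$. Direct substitution gives the following.

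- A free child sends $k=\frac{2y}{3(1+y)}$.
- A pinned child sends $k=\frac23$ or $k=\frac{2\zeta}{3(\zeta-1)}$.
- The ratios $-\gamma$ and $-1$ correspond to $y=-1$ and $y=-1/3$.

We claim that every message satisfies $\operatorname{Re}k\ge|k|^2$. Equivalently, $k=0$ or $\operatorname{Re}(1/k)\ge1$. This holds for pinned children. Suppose that a free vertex receives at most three such messages, padded with zeros. Then $|k_i|\le1$, and
$$y=\sum_ik_i+\frac1\zeta\sum_{i<j}k_ik_j+\frac{k_1k_2k_3}{\zeta^2},\qquad\text{so}\qquad\operatorname{Re}y\ge\frac12\sum_i|k_i|^2.$$
Its outgoing message has $k=0$ or $\operatorname{Re}(1/k)=\frac32(1+\operatorname{Re}(1/y))\ge1$. This proves the claim. In particular $\operatorname{Re}y\ge0$ always, so $\mathcal G_3$ is zero-free on the curve.

On an unpinned complete binary tree, $y=0$ at every vertex. Now pin its leaves to $+$, and let $k_n$ be the message at height $n$. By the displayed inequality, $k_n$ is never zero. The recursion is $k_{n+1}=\frac43k_n+O(|k_n|^2)$ near $0$, so $k_n$ does not tend to $0$. The root marginal $3(\zeta+y)/(1+3y)$ is a non-constant Möbius function of $y$. It therefore does not converge to its unpinned value, and SSM fails. ∎

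## 7 Concluding remarks and questions

For the families in Theorem 1, zero-freeness near one physical point implies SSM, whether or not the region reaches a trivial point. The strongest natural statement would be that zero-freeness on any region implies SSM for any family of bounded degree. We have neither proved nor disproved that statement. Two cases remain.

**Question 1.** Does Theorem 1 hold for antiferromagnetic systems on non-bipartite families that are not closed under SAW trees? Our staircase depends on monotonicity, which these systems lack.

**Question 2.** Does SSM hold on a zero-free region that contains no physical point and does not reach a trivial point? The curve in Theorem 5 lies in no one-dimensional slice, so it does not settle this. It does show that a proof must use how the parameters vary.

We also leave open the extension to unbounded degree and Conjecture 3 of [SY24], which concerns the edge activity of the Ising model.

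## References

- [AG91] M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63, 1991.
- [Bar16] A. Barvinok. *Combinatorics and Complexity of Partition Functions.* Springer, 2016.
- [CE22] Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *FOCS*, 2022.
- [CFGZZ24] X. Chen, W. Feng, H. Guo, X. Zhang and Z. Zou. Deterministic counting from coupling independence. arXiv:2410.23225.
- [CLV24] Z. Chen, K. Liu and E. Vigoda. Spectral independence via stability with applications to Holant-type problems. *TheoretiCS*, 2024.
- [DS87] R. L. Dobrushin and S. B. Shlosman. Completely analytical interactions: constructive description. *J. Stat. Phys.* 46, 1987.
- [Gam23] D. Gamarnik. Correlation decay and the absence of zeros property of partition functions. *Random Structures Algorithms* 62, 2023.
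- [GHM01] H.-O. Georgii, O. Häggström and C. Maes. The random geometry of equilibrium phases. In *Phase Transitions and Critical Phenomena* 18, 2001.
- [PRR26] H. Peters, G. Regts and J. Reppekus. Decay of correlations and zeros for the hard-core model. arXiv:2603.17858.
- [Ran95] T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.
- [Reg23] G. Regts. Absence of zeros implies strong spatial mixing. *Probab. Theory Related Fields* 186, 2023.
- [SS25] S. Shao and K. Shi. Zero-freeness is all you need: a Weitz-type FPTAS for the entire Lee–Yang zero-free region. arXiv:2509.06623.
- [SS26] S. Shao and K. Shi. Coupling independence implies zero-freeness. arXiv:2610.12456.
- [SY24] S. Shao and X. Ye. Strong spatial mixing for general 2-spin systems: a unified approach from zero-freeness. arXiv:2401.09317.
- [Wei06] D. Weitz. Counting independent sets up to the tree threshold. *STOC*, 2006.
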